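# Must testing in the sheaf model for π: full abstraction and definability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eberhart, Hirschowitz and Seiller proved that their sheaf model of the π-calculus is intensionally fully abstract for fair testing, and for every observation invariant under weak bisimilarity. Must testing is not such an observation. We extend their theorem to all observations of causal structure that are insensitive to delays. These include standard must testing and the causal must testing of Hirschowitz and Pous. For both, we then obtain genuine full abstraction: we describe the quotient of the model without quantifying over tests, although the calculus cannot compare names. Its elements are sets of infinite words, generated by closed sets in the standard case and by analytic sets in the causal case. We determine how large sheaves may be for definability to hold, and we extend full abstraction to contexts with infinitely many holes.

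## 1. Introduction

### 1.1. Causal models and must testing

Causal models of concurrent languages record which actions depend on which, instead of listing interleavings. Eberhart, Hirschowitz and Seiller [6] give such a model for the π-calculus, in which processes denote sheaves on a site of traces. Their main theorem says that it is *intensionally fully abstract* for fair testing: the interpretation preserves and reflects the equivalence, and every sheaf is equivalent to the interpretation of a process. They extend this to any notion of success that is invariant under weak bisimilarity, and remark that must testing does not easily fit [6, §7.4].

This leaves two gaps. Weak bisimilarity forgets divergence and causality, so the theorem says nothing about observations that depend on them. Moreover, intensional full abstraction identifies two quotients without describing either. We address both points.

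### 1.2. Two notions of maximality

A process must pass a test when every maximal run of the two performs the success action $\heartsuit$ [5]. In the standard, *interleaving* reading, a run is maximal when nothing can be appended to it. In the *causal* reading [11], it is maximal when nothing can be added to it, even in parallel. The result of [6] covers neither.

**Example 1.1.** Let $\Omega=\tau.\Omega$. The processes $\Omega$ and $0$ are weakly bisimilar in parallel with any test. Yet in the interleaving reading only $0$ must pass $\heartsuit.0$.

Now let $X=\tau.X+\bar a\langle a\rangle.\Omega$. The two-component configuration $(\Omega,\ \bar a\langle a\rangle.0)$ is even strongly bisimilar to $X$ in parallel with any test. In the causal reading it must pass $a(z).\heartsuit.0$, because the communication can be added to any run that omits it. But $X$ fails this test by looping forever.

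### 1.3. Main results

We prove three theorems.

1. **Intensional full abstraction holds for every causal pole** (Theorem 3.4). A causal pole is any property of the Petri net of an interaction that is unaffected by splitting silent events in two. This covers all observations of [6], both forms of must testing, and strongly fair testing. The statement is false for arbitrary properties of nets.

2. **For both forms of must testing, the quotient is explicit** (Theorem 5.1). We define a space of infinite words, called *scripts*, with a combinatorial compatibility relation. Write $A^\sharp$ for the set of scripts compatible with some member of $A$. Every sheaf denotes a set of this form, and the must preorder is reverse inclusion of denotations. The range of the semantics is as follows.

   | | Denotations of processes | Definability holds for sheaves of | It fails for some sheaf of |
   |---|---|---|---|
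   | interleaving | $A^\sharp$, with $A\neq\emptyset$ closed | finite sets, if there is an initial state | countable sets |
   | causal | $A^\sharp$, with $A$ analytic | countable sets | sets of size at most $\aleph_1$ |

3. **These semantics are fully abstract for all contexts** (Theorem 5.3), once denotations are indexed by substitutions. Contexts may have infinitely many holes, so replication is included.

### 1.4. Contributions

The first theorem is short once observations are phrased in terms of nets. It reuses the definability map of [6].

The other two need new constructions, because the calculus has no matching. A test can only learn that two channels are equal by sending itself a message across them, and the tested process may intercept that message or fake it. Scripts therefore mention registers rather than names, and have a letter for such attempts. The causal case also requires countable choice, which we obtain from maximality. Finally, handling infinitely many holes requires a limit of maximal runs, and such limits need not be maximal in general.

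### 1.5. Related work

Hirschowitz and Pous [11] introduced causal must testing in the presheaf model of CCS. Full abstraction for that model was then proved for fair testing [10].

On Petri nets, causal maximality is known as justness. Van Glabbeek [7] characterises must testing under justness by the fair failures of Vogler [14]. Our scripts are a name-passing counterpart of these failures. Our tests follow his pattern: perform a trace, and succeed if stalled or if a refused action is accepted. Castellan, Clairambault and Winskel [4] study must equivalence of concurrent strategies through maximal configurations.

For π, the classical characterisations of interleaving must testing [2, 9] use tests that can compare names. Testing under fairness of components is studied in [3]. Our nets are unfoldings in the sense of [13], and the connection between fairness, countable choice and analytic sets is classical [1, 8].

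### 1.6. Plan

Section 2 recalls the calculus and the model, and defines must testing. Section 3 treats causal poles. Section 4 introduces scripts and translates between them and processes. Section 5 derives full abstraction, first for tests and then for contexts. An appendix relates our runs to the states of a sheaf.

## 2. Notation and preliminaries

We recall the calculus in Section 2.1 and the model in Section 2.2, and then define runs and must testing. We identify $n$ with $\{1,\dots,n\}$.

We use the following facts from [12], for $\Lambda$ countable. The *analytic* subsets of $\Lambda^\omega$ are the first projections of the sets of infinite branches of trees on $\Lambda\times\mathbb N$. Such a tree may be assumed *pruned*, meaning that every node lies on a branch. Analytic sets include Borel sets, and are closed under countable unions, countable intersections, and continuous images and preimages. Some subsets of $2^\omega$ are not analytic, and every uncountable analytic set has size $2^{\aleph_0}$.

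### 2.1. A π-calculus

As in [6, §2.2], processes are the possibly infinite terms of the grammar
$$P::=\sum_{i\in n}\alpha_i.P_i\ \ \big|\ \ P\mid P,\qquad\qquad \alpha::=\tau\ \ \big|\ \ \heartsuit\ \ \big|\ \ \nu a\ \ \big|\ \ a(b)\ \ \big|\ \ \bar a\langle b\rangle .$$
The empty sum is $0$. A *configuration* on a finite set $\gamma$ of channels is a finite family of processes with free channels in $\gamma$. It has the following steps.

- A component $P\mid Q$ *heats* into two components $P$ and $Q$.
- A component with a summand $\tau.P$, $\heartsuit.P$ or $\nu a.P$ becomes $P$. In the last case $a$ is a fresh channel.
- Two distinct components with summands $\bar a\langle d\rangle.P$ and $a(b).Q$ become $P$ and $Q[b\mapsto d]$.

Steps that use $\heartsuit$ are *ticks*, and all others are *silent*.

### 2.2. Behaviours

A *position* on $\gamma$ is a finite set of *agents*, each agent $y$ having an arity $n$ and a map $\sigma_y\colon n\to\gamma$. The *basic actions* at arity $n$ are
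$$\pi^l,\quad \pi^r,\quad \tau,\quad \heartsuit,\quad o_{a,b},\quad \nu,\quad \iota_a\qquad(a,b\in n).$$
The last two raise the arity by one. A *view* is a composable sequence of basic actions.

The sheaves of the model are equivalent to presheaves on views, called *behaviours* [6, §6.1]. By [6, §6.2], a behaviour amounts to one forest for each agent, in which every node has a set of *$b$-children* for each basic action $b$ at its arity. In [6] all presheaves take finite values, and we call such behaviours *finitary*. We also allow arbitrary sets, and call a behaviour *countable* when its values are.

The interpretation $[\![P]\!]$ is a tree [6, §6.3]. Each summand $\alpha.P'$ gives its root one child $[\![P']\!]$, along the basic action corresponding to $\alpha$. The root of $[\![P\mid Q]\!]$ has just a $\pi^l$-child $[\![P]\!]$ and a $\pi^r$-child $[\![Q]\!]$. A configuration $C$ is interpreted with one agent per component. For behaviours $B$ and $T$ on the same $\gamma$, we write $B\mid T$ for the union of their agents.

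### 2.3. Systems and runs

A *system* is a position in which each agent $y$ carries a node $D_y$. This is a *definite* behaviour in the sense of [6]. A behaviour $B$ has a set $\mathrm{Init}(B)$ of *initial systems*, obtained by choosing one root for each agent.

Systems have the following steps, as in [6, §7.2].

- An agent moves to a $\tau$-child or a $\heartsuit$-child.
- An agent moves to a $\nu$-child, and $\sigma_y$ is extended by a fresh channel.
- An agent *forks* into a $\pi^l$-child and a $\pi^r$-child, both inheriting $\sigma_y$.
- Two distinct agents $y,z$ with $\sigma_y(a)=\sigma_z(a')$ *communicate*. The first moves to an $o_{a,b}$-child, the second to an $\iota_{a'}$-child, and $\sigma_z$ is extended by $\sigma_y(b)$.

A step *consumes* one or two agents and *creates* their successors. We identify it with the agents it consumes and the children it selects, and we name what it creates after it. Thus one step may occur in several runs. A *run* is a finite or infinite sequence of successive steps. The same conventions apply to configurations, with summands in place of children.

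**Lemma 2.1.** *Up to canonical bijection, $C$ and $[\![C]\!]$ have the same agents, steps and runs.*

*Proof.* Number the free channels of $P$, and match the component $P[\sigma]$ with the agent $([\![P]\!],\sigma)$. Summands correspond to children, and $[\![P\mid Q]\!]$ forks in exactly one way. So steps correspond bijectively, and their results are again matched. ∎

We therefore treat configurations as systems when convenient.

### 2.4. Must testing

An agent of a run is *idle* if the run never consumes it. An agent is *waiting* if it has no step on its own.

**Definition 2.2.** A run is *complete* if all its idle agents are waiting and no two of them can communicate. A run without ticks is *cau-failing* if it is complete, and *int-failing* if it is complete or infinite.

Let $\kappa\in\{\mathrm{int},\mathrm{cau}\}$. A behaviour $B$ *$\kappa$-passes* a behaviour $T$ if no system in $\mathrm{Init}(B\mid T)$ has a $\kappa$-failing run. We write $B\sqsubseteq_\kappa B'$ if $B'$ passes every test that $B$ passes, and $\simeq_\kappa$ for the induced equivalence.

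A finite run is complete exactly when its last system has no step, so int gives standard must testing.

The criterion cau is that of [11], which asks all maximal closed-world states to be successful. Since [6] only has finite traces, we represent infinite states by *ideals*: nonempty, directed, downward-closed sets of finite closed-world states. The following is proved in the appendix.

**Lemma 2.3.** *No initial system of $B$ has a cau-failing run iff every maximal ideal of closed-world states of the sheaf associated with $B$ contains a successful state.*

## 3. Intensional full abstraction

In this section we let observations inspect the causal structure of an interaction. We define causal poles, prove the theorem for them, and show that some hypothesis on poles is needed.

### 3.1. Causal poles

**Definition 3.1.** The *net* $N(S)$ of a system $S$ has as places the agents, and as transitions the steps, that occur in runs of $S$. The inputs and outputs of a transition are the agents it consumes and creates. Ticks are labelled $\heartsuit$ and other steps $\tau$. The agents of $S$ form the initial marking.

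The firing sequences of $N(S)$ are the runs of $S$. A run is complete iff no transition has only idle inputs.

**Definition 3.2.** A *delay* of a net is obtained by splitting each member $e$ of some set of $\tau$-transitions into two $\tau$-transitions $e^1$ and $e^2$. Here $e^1$ has the inputs of $e$ and one new output $p_e$, while $e^2$ has the single input $p_e$ and the outputs of $e$.

A *causal pole* is an isomorphism-closed class $\bot$ of nets such that $N(S)\in\bot\iff N'\in\bot$ whenever $N'$ is a delay of some $N(S)$.

Call a complete run *strongly fair* if each idle place shares the input of a transition with only finitely many places marked during the run. This says that no idle agent is enabled infinitely often, in the spirit of [3].

**Proposition 3.3.** *The following are causal poles:*

1. *any property of the initial state of the marking graph that is invariant under weak bisimilarity, that is, any pole of [6, §7.4];*
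2. *the absence of $\kappa$-failing runs, for either $\kappa$;*
3. *the presence of a tick in every strongly fair run;*
4. *any property of the set of partial orders formed by the ticks of complete runs, taken up to isomorphism.*

*Proof.* Let $N'$ be a delay of $N$. Relate each marking of $N'$ to the marking of $N$ obtained by firing all enabled transitions $e^2$. This is a weak bisimulation, which gives (1).

Erasing the $e^2$ and renaming $e^1$ to $e$ sends runs of $N'$ to runs of $N$. A section of this map fires $e^2$ immediately after $e^1$. Both maps preserve ticks. They also preserve infinite length, since each $e^2$ follows its $e^1$.

A complete run of $N'$ leaves no $p_e$ idle, and neither does a run in the image of the section. On such runs, both maps preserve the idle places and the original places marked, hence completeness and strong fairness. They preserve the causal order between ticks too. This gives (2)–(4). ∎

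### 3.2. The theorem

For finitary systems on $\gamma$, write $S\sim_\bot S'$ if
$$N(S\mid T)\in\bot\iff N(S'\mid T)\in\bot$$
for all finitary systems $T$ on $\gamma$. For configurations, write $C\approx_\bot C'$ if the same holds with configurations as tests.

**Theorem 3.4.** *For every causal pole $\bot$:*

- *$C\approx_\bot C'$ iff $[\![C]\!]\sim_\bot[\![C']\!]$;*
- *every finitary system is $\sim_\bot$-equivalent to the interpretation of a configuration.*

We use the map of [6, §7.3]. For a node $D$ of a finitary behaviour, define coinductively
$$\zeta(D)=\sum_{D^l,D^r}\tau.\big(\zeta(D^l)\mid\zeta(D^r)\big)+\sum_{b,D'}\alpha_b.\zeta(D').$$
The first sum ranges over pairs of a $\pi^l$-child and a $\pi^r$-child. The second ranges over the other basic actions $b$ and the $b$-children $D'$, where $\alpha_b$ is the prefix corresponding to $b$. Let $Z(S)$ have the components $\zeta(D_y)[\sigma_y]$.

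**Lemma 3.5.** *The net $N([\![Z(S)]\!]\mid T)$ is isomorphic to a delay of $N(S\mid T)$.*

*Proof.* Match each agent $(D,\sigma)$ descending from $S$ with $\zeta(D)[\sigma]$, and descendants of $T$ with themselves. Steps of matched agents correspond bijectively and create matched agents, with one exception. A fork $e$ of $(D,\sigma)$ corresponds to a $\tau$-step $e^1$ creating $p_e=(\zeta(D^l)\mid\zeta(D^r))[\sigma]$. The only step of $p_e$ is a heating step $e^2$, which creates the matches of the outputs of $e$. By induction on runs, this accounts for all places and transitions of both nets. ∎

*Proof of Theorem 3.4.* The lemma gives $[\![Z(S)]\!]\sim_\bot S$, which is the second claim. Applied to the test, and combined with Lemma 2.1, it gives
$$N([\![C]\!]\mid T)\in\bot\iff N(C\mid Z(T))\in\bot .$$
So every semantic test acts as a syntactic one. Conversely, every syntactic test acts as its interpretation. ∎

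**Proposition 3.6.** *Both claims of Theorem 3.4 fail for some isomorphism-closed class of nets.*

*Proof.* Take the nets having a transition with one input and two outputs, whose input is shared with another transition. No configuration has such a net, since $P\mid Q$ has only one step. So all configurations on $\{a\}$ are equivalent under syntactic tests.

Let $D$ have a $\pi^l$-child, a $\pi^r$-child and a $\tau$-child. The empty test separates $D$ from every configuration. The test that inputs on $a$ and then behaves as $D$ separates $[\![\bar a\langle a\rangle.0]\!]$ from $[\![0]\!]$. ∎

## 4. Scripts

The previous section matched the syntactic and semantic quotients. We now prepare to compute them for must testing. Section 4.1 defines scripts, Section 4.2 reduces systems to sets of scripts, and Section 4.3 realises such sets by processes. We fix $\gamma$ and an enumeration of it.

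### 4.1. Scripts and executions

A script stores channels in *registers* $1,\dots,m$. An *offer* at level $m$ is either $i!k$ (send register $k$ on register $i$) or $i?$ (receive on register $i$), with $i,k\in m$. The *letters* at level $m$ are
$$\tau,\qquad \nu,\qquad i!k,\qquad i?,\qquad \langle i!k,\,j?\rangle,\qquad [R],\qquad 0,\qquad \heartsuit,$$
where $R$ is a set of offers at level $m$. The letters $\nu$, $i?$ and $\langle i!k,j?\rangle$ raise the level to $m+1$.

**Definition 4.1.** A *script* is an infinite word, starting at level $|\gamma|$, in which each letter belongs to the level reached so far.

Each level has finitely many letters, so scripts form a compact space.

A *party* is a system or a script on $\gamma$. Two parties are executed together as follows. A script maintains a current letter and a valuation $\rho$ of its registers, initially the enumeration of $\gamma$. Offers are read through $\rho$. When $i!k$, $i?$ or $\langle i!k,j?\rangle$ becomes current, its one or two offers become *pending*.

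**Definition 4.2.** An *execution* of two parties is a finite or infinite sequence of steps of the following kinds.

- **(E1)** An agent performs a $\tau$-step, a $\nu$-step or a fork.
- **(E2)** A script passes its current letter $\tau$, $\nu$ or $[R]$. Passing $\nu$ puts a fresh channel in the new register. Passing $[R]$ leaves behind a *parked set* $R$.
- **(E3)** Two distinct participants communicate, one sending and the other receiving on the same channel. A *participant* is an agent, a pending offer, or a parked set using one of its offers. Both may belong to the same party.

In (E3), an agent moves to a child as usual. A pending offer disappears, and if it is an input, the received channel fills the new register. The script passes its letter once no offer is pending. A parked set that communicates disappears, and the execution is then *spoiled*.

There are no ticks, and the letters $0$ and $\heartsuit$ are never passed.

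**Definition 4.3.** An execution is *complete* if:

- it is not spoiled;
- each script reaches a letter $0$ or passes infinitely many letters;
- all idle agents are waiting;
- no two of the idle agents and parked sets can communicate.

We write $E\bowtie_{\mathrm{cau}}E'$ if the parties $E,E'$ have a complete execution. We write $E\bowtie_{\mathrm{int}}E'$ if they have a complete or an infinite one.

Both relations are symmetric. For systems, $S\bowtie_\kappa T$ says exactly that $S\mid T$ has a $\kappa$-failing run. For scripts, we call $\bowtie_\kappa$ *compatibility*, and its definition mentions no process. With $w,w'$ ranging over scripts, put
$$F_\kappa(S)=\{w : S\bowtie_\kappa w\},\qquad A^\sharp=\{w : w'\bowtie_\kappa w\text{ for some }w'\in A\},$$
where $\kappa$ is implicit in the second notation.

**Example 4.4.** Let $|\gamma|=2$. The script $(1?)(1?)\langle 3!3,4?\rangle\,0^\omega$ receives two channels and tries to pass a message from one to the other. It is compatible with $(1!2)(1!2)\,0^\omega$, which sends the same channel twice, and not with $(1!1)(1!2)\,0^\omega$. But it is compatible with $(1!1)(1!2)(1?)(2!3)\,0^\omega$, which sends different channels and forwards the message.

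Parked sets detect inequality. The script $(1?)(1?)[\{3!3\}][\{4?\}]\,0^\omega$ is compatible with $(1!1)(1!2)\,0^\omega$, and not with $(1!2)(1!2)\,0^\omega$.

### 4.2. From systems to scripts

We now run a system without any channels. Each agent $y$ carries a map $r_y$ into registers, initially given by $\sigma_y$ and the enumeration of $\gamma$. At level $m$, the *moves* and their letters are as follows.

| Move | Letter |
|---|---|
| $y$ moves to a $\tau$-child, or forks | $\tau$ |
| $y$ moves to a $\nu$-child | $\nu$ |
| $y$ moves to an $o_{a,b}$-child | $r_y(a)!r_y(b)$ |
| $y$ moves to an $\iota_a$-child | $r_y(a)?$ |
| distinct $y,z$ move to an $o_{a,b}$-child and an $\iota_{a'}$-child | $\langle r_y(a)!r_y(b),\,r_z(a')?\rangle$ |
| a waiting agent $y$ is *parked*, that is, removed | $[R]$ |

In the last row, $R$ is the set of offers for which $y$ has a child. The fifth row has no side condition on registers. Successors inherit $r_y$, extended by $m+1$ after $\nu$ or an input.

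**Definition 4.5.** A *local run* of $S$ is an infinite sequence of moves, or a finite one followed by $\heartsuit^\omega$, or a finite one that leaves no agent followed by $0^\omega$. Its letters form a script, its *word*. It is *exhaustive* if it does not end in $\heartsuit^\omega$ and each of its agents eventually moves or is parked.

Let $L_{\mathrm{int}}(S)$ be the set of words of all local runs, and $L_{\mathrm{cau}}(S)$ that of the exhaustive ones.

**Lemma 4.6.** *If $S$ is finitary, $L_{\mathrm{int}}(S)$ is nonempty and closed. If $S$ is countable, $L_{\mathrm{cau}}(S)$ is analytic.*

*Proof.* Local runs are the branches of a finitely, respectively countably, branching tree, and their words depend continuously on them. In the first case the space of branches is compact and contains $\heartsuit^\omega$. In the second, exhaustiveness is a Borel condition. ∎

**Lemma 4.7.** *For every system $S$ and party $E$, we have $S\bowtie_\kappa E$ iff $w\bowtie_\kappa E$ for some $w\in L_\kappa(S)$.*

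*Proof.* In both directions we maintain $\sigma_y=\rho\circ r_y$ for all descendants $y$ of $S$. A move of $y$ and the corresponding offer then denote the same communication.

($\Rightarrow$) Take an execution witnessing $S\bowtie_\kappa E$. Each step involving descendants of $S$ gives a move that selects the same children. A communication between two of them gives a letter $\langle i!k,j?\rangle$.

If the execution is complete, we also park each idle descendant as soon as it appears. The local run, ended by $0^\omega$ if finite, is then exhaustive. Otherwise $\kappa=\mathrm{int}$ and the execution is infinite. In that case we park nothing, and end with $\heartsuit^\omega$ if necessary.

Let $w$ be the resulting word. Replace each step involving $S$ by the passing of its letter, letting the two offers of a letter $\langle i!k,j?\rangle$ communicate with each other. Pass the letters $[R]$ as soon as they become current. This is an execution of $(w,E)$ in which $E$ acts as before. It is infinite if the original is. It is complete if the original is, because the parked sets offer exactly what the idle descendants of $S$ did.

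($\Leftarrow$) Fix a local run with word $w$ and an execution witnessing $w\bowtie_\kappa E$. We *replay* it as follows.

- When the script passes $\tau$ or $\nu$, the corresponding agent makes its move.
- When a pending offer communicates, the corresponding agent does so, using the child selected by the local run. Thus $\langle i!k,j?\rangle$ gives one step if its offers communicate with each other, and two otherwise.
- Passing $[R]$ gives no step. If the parked set later communicates, the parked agent does so through any suitable child.

The agents needed for a letter are present, because all earlier letters have been passed. At any time, the number of agents parked is at most the number of initial agents plus the number of forks. So the replay of an infinite execution is infinite.

In the remaining cases the execution is complete and the local run is exhaustive. The latter holds by assumption if $\kappa=\mathrm{cau}$, and because the script reaches $0$ if the execution is finite. The idle descendants of $S$ in the replay are then exactly the parked agents. They are waiting and offer what the parked sets do, so the replay is complete. ∎

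We will need a consequence of this proof. Identify a descendant of $T$ across different runs by its initial ancestor and its node. Its *move* is its choice of child or children.

**Corollary 4.8.** *Suppose $F_{\mathrm{cau}}(S')\subseteq F_{\mathrm{cau}}(S)$, and let $r'$ be a cau-failing run of $S'\mid T$. Then $S\mid T$ has a cau-failing run $r$ in which the descendants of $T$ make the same moves as in $r'$. If one such move strictly precedes another in $r'$, it does so in $r$.*

*Proof.* Apply the first half of the proof to $T$, with $E=S'$. This gives an exhaustive local run whose word lies in $F_{\mathrm{cau}}(S')$, hence in $F_{\mathrm{cau}}(S)$. Replay it against $S$. Moves occur in the order of their letters, and two moves sharing a letter were simultaneous in $r'$. ∎

### 4.3. From scripts to processes

**Lemma 4.9.** *For every nonempty analytic set $A$ of scripts there is a process $P_A$ on $\gamma$ such that, for all parties $E$,*
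$$P_A\bowtie_{\mathrm{cau}}E\iff w\bowtie_{\mathrm{cau}}E\text{ for some }w\in A.$$
*If $A$ is closed, $P_A$ may be chosen so that the same holds for $\bowtie_{\mathrm{int}}$.*

*Proof.* **Construction.** Represent registers by channel variables $x_1,x_2,\dots$, the first $|\gamma|$ being the channels of $\gamma$. For a letter $\ell$ at level $m$ and a continuation $K$, define the *gadget* $G_\ell(K)$ by
$$
\begin{aligned}
G_\tau(K)&=\tau.K, & G_\nu(K)&=\nu x_{m+1}.K,\\
G_{i!k}(K)&=\bar x_i\langle x_k\rangle.K+\heartsuit.0, & G_{i?}(K)&=x_i(x_{m+1}).K+\heartsuit.0,\\
G_0(K)&=0, & G_\heartsuit(K)&=\heartsuit.0,
\end{aligned}
$$
$$G_{\langle i!k,j?\rangle}(K)=\nu c.\Big(\big(\bar x_i\langle x_k\rangle.\bar c\langle c\rangle.0+\heartsuit.0\big)\ \Big|\ \big(x_j(x_{m+1}).c(z).K+\heartsuit.0\big)\Big),$$
$$G_{[R]}(K)=\Big(\sum_{i!k\in R}\bar x_i\langle x_k\rangle.\heartsuit.0+\sum_{i?\in R}x_i(z).\heartsuit.0\Big)\ \Big|\ K .$$

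For a finite nonempty family, let $\bigoplus_n K_n=\sum_n\tau.K_n$. For a family indexed by $\mathbb N$, let
$$\bigoplus_n K_n=\nu c.\big(\bar c\langle c\rangle.0\mid H_0\big),\qquad H_n=c(z).K_n\mid H_{n+1}.$$
Throughout, $c$ and $z$ do not occur in the continuations.

Choose a pruned tree, with edges labelled by pairs of a letter and an integer, whose branches project onto $A$. If $A$ is closed, take the tree of prefixes of $A$, which is finitely branching. For each node $t$ define coinductively
$$P_t=\bigoplus_{t'}G_{\ell(t')}(P_{t'}),$$
where $t'$ ranges over the children of $t$ and $\ell(t')$ is the letter on the edge to $t'$. Let $P_A$ be the process at the root.

Each channel $c$ is sent only on itself, and is received into an unused variable. So it never reaches a register or $E$. Call *administrative* all steps of $\bigoplus$, together with the creation of $c$, the heating, and the communication on $c$ in $G_{\langle i!k,j?\rangle}$.

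($\Rightarrow$) Consider an execution of $(P_A,E)$. Each $\bigoplus$ releases at most one of its arguments, and each gadget releases its continuation only after all its other steps. So the selected nodes form a path. Since the tree is pruned, this path lies on a branch, whose word $w$ is in $A$.

Erase the administrative steps. What remains are the steps of $E$, the first steps of $G_\tau$, $G_\nu$ and $G_{[R]}$, and the communications on registers. This is an execution of $(w,E)$, in which the sum in $G_{[R]}$ plays the parked set.

Suppose the original execution is complete. Then no agent with a summand $\heartsuit.0$ is idle, and none ticks. Hence no sum in a $G_{[R]}$ communicates, all pending offers are consumed, and the letter $\heartsuit$ is never selected. Each $\bigoplus$ that is reached releases an argument. Indeed, in the infinite case, $\bar c\langle c\rangle.0$ and $c(z).K_0$ would otherwise both be idle. For the same reason, the communication on $c$ takes place in each $G_{\langle i!k,j?\rangle}$. So the script reaches $0$ or passes infinitely many letters. The conditions on idle agents and parked sets are inherited, and the erased execution is complete.

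If the tree is finitely branching, there are finitely many administrative steps per letter. Then an infinite execution remains infinite after erasure.

($\Leftarrow$) Take $w\in A$, a branch above it, and an execution of $(w,E)$. Whenever a letter becomes current, insert the administrative steps that finish the previous gadget, select the next node of the branch, and open its gadget. Also interleave, and if necessary append, the remaining heating steps of the $H_n$, so that they all eventually occur.

The result is an execution of $(P_A,E)$, infinite if the original is. If the original is complete, the only additional idle agents are copies of $0$ and unused receivers $c(z).K_n$. These are waiting, and no sender on their channel remains. So the result is complete. ∎

## 5. Full abstraction

We now combine the two translations. We first describe the quotient, then show that our definability bounds are sharp, and finally pass from tests to contexts. For a behaviour $B$, let $F_\kappa(B)$ and $L_\kappa(B)$ be the unions of the corresponding sets over $\mathrm{Init}(B)$.

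### 5.1. The extensional collapse

**Theorem 5.1.** *Let $\kappa\in\{\mathrm{int},\mathrm{cau}\}$, and let $B,B'$ be behaviours on $\gamma$ with values in arbitrary sets.*

1. *The following are equivalent:*
   - *(a) $B\sqsubseteq_\kappa B'$;*
   - *(b) $B'$ passes every process that $B$ passes;*
   - *(c) $F_\kappa(B')\subseteq F_\kappa(B)$.*
2. *$F_\kappa(B)=L_\kappa(B)^\sharp$.*
3. *The sets $F_\kappa(C)$, for configurations $C$ on $\gamma$, are exactly the sets $A^\sharp$, with $A$ nonempty and closed if $\kappa=\mathrm{int}$, and with $A$ analytic if $\kappa=\mathrm{cau}$.*
4. *Every finitary behaviour with an initial system is $\simeq_{\mathrm{int}}$-equivalent to a process. Every countable behaviour is $\simeq_{\mathrm{cau}}$-equivalent to a process.*

*Proof.* (1) Clearly (a) implies (b). By Lemma 4.9, $w\in F_\kappa(B)$ iff $B$ fails the test $P_{\{w\}}$, so (b) implies (c). By Lemma 4.7 applied to the test, $B$ fails $T$ iff $F_\kappa(B)$ meets $L_\kappa(T)$, so (c) implies (a).

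(2) This is Lemma 4.7 with $E$ a script.

(3) By (2) and Lemma 4.6, each $F_\kappa(C)$ has the stated form. Conversely, Lemma 4.9 with $E$ a script gives $F_\kappa(P_A)=A^\sharp$. The remaining case is $A=\emptyset$ with $\kappa=\mathrm{cau}$, which is realised by $\heartsuit.0$.

(4) In the first case, $L_{\mathrm{int}}(B)$ is a nonempty finite union of closed sets. In the second, $L_{\mathrm{cau}}(B)$ is a countable union of analytic sets. We conclude by (2), (3) and (1). ∎

The initial system in (4) is needed. A behaviour without one passes every test, whereas every configuration fails $\Omega$ in the interleaving sense.

### 5.2. Limits of definability

**Proposition 5.2.** *Let $\gamma\neq\emptyset$. Some countable behaviour with an initial system is not $\simeq_{\mathrm{int}}$-equivalent to any configuration. Some behaviour with values of size at most $\aleph_1$ is not $\simeq_{\mathrm{cau}}$-equivalent to any configuration.*

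*Proof.* For a nonempty set $A$ of scripts, let $B_A$ have one agent, whose forest is the disjoint union of the trees $[\![P_{\{w\}}]\!]$ for $w\in A$. Then $F_\kappa(B_A)=A^\sharp$.

For int, take $A=\{(1!1)^n\heartsuit^\omega : n\in\mathbb N\}$. Then $A^\sharp$ contains every $(1?)^n\tau^\omega$, but not $(1?)^\omega$. Suppose $F_{\mathrm{int}}(C)$ contains every $(1?)^n\tau^\omega$. Each witnessing execution either passes the $n$ inputs, or is infinite without doing so. Hence $C$ and $(1?)^\omega$ have arbitrarily long executions. Their executions form a finitely branching tree, up to the choice of fresh channels. By König's lemma, $(1?)^\omega\in F_{\mathrm{int}}(C)$, so $F_{\mathrm{int}}(C)\neq A^\sharp$.

For cau, note that an execution of two scripts is coded by a sequence over a countable set, and that validity and completeness are Borel conditions on the scripts and the code. So compatibility is analytic. By Theorem 5.1(3), every $F_{\mathrm{cau}}(C)$ is analytic too.

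For $\alpha\in 2^\omega$, let the $n$th letter of $w_\alpha$ be $1!1$ if $\alpha(n)=0$, and $1?$ otherwise. Two such scripts advance in lockstep, so $w_\alpha\bowtie_{\mathrm{cau}}w_\beta$ iff $\beta=1-\alpha$.

There is a non-analytic $Y\subseteq2^\omega$ of size $\aleph_1$. If the continuum hypothesis holds, any non-analytic set will do, and otherwise any set of size $\aleph_1$ will. Let $A=\{w_\alpha:\alpha\in Y\}$. The preimage of $A^\sharp$ under the continuous map $\alpha\mapsto w_{1-\alpha}$ is $Y$, so $A^\sharp$ is not analytic. ∎

### 5.3. Generalisation to all contexts

A *context* $K$ for processes on $\gamma$ is a possibly infinite term that may contain *holes* $\square[\sigma]$ in process positions. Here $\sigma$ maps $\gamma$ to the channels in scope. The term $K[P]$ is obtained by replacing each $\square[\sigma]$ with $P[\sigma]$. For example, replication is the context $K=\square[\mathrm{id}]\mid K$.

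**Theorem 5.3.** *Let $P,Q$ be processes on $\gamma$ and $\kappa\in\{\mathrm{int},\mathrm{cau}\}$. Then $K[P]\sqsubseteq_\kappa K[Q]$ for all contexts $K$ iff*
$$F_\kappa(Q[\sigma])\subseteq F_\kappa(P[\sigma])$$
*for all maps $\sigma$ from $\gamma$ to finite sets of channels.*

*Proof.* For necessity, take $K=\square[\sigma]$ and apply Theorem 5.1. For sufficiency, let $T$ be a system and $r_0$ a $\kappa$-failing run of $K[Q]\mid T$. We construct one of $K[P]\mid T$.

Say that an occurrence of a hole is *opened at time $t$* if the $t$th step creates the agent for that occurrence. If $K$ is itself a hole, it is opened at time $0$. Each occurrence is opened at most once in a run, and the steps up to its opening do not depend on how it is filled.

**Replacing one hole at a time.** We build distinct occurrences $h_1,h_2,\dots$ and $\kappa$-failing runs $r_k$, where in $r_k$ the holes $h_1,\dots,h_k$ are filled with $P$ and all others with $Q$.

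If $r_{k-1}$ opens no hole filled with $Q$, it is also a failing run of $K[P]\mid T$, and we are done. Otherwise let $h_k$ be such a hole, opened at the least possible time $t_k$. After $t_k$ steps the system has the form $Q[\sigma]\mid R$, and the rest of $r_{k-1}$ is a $\kappa$-failing run of it. By hypothesis and Theorem 5.1, $P[\sigma]\mid R$ has a $\kappa$-failing run. If $\kappa=\mathrm{cau}$, we choose this run by Corollary 4.8. Let $r_k$ consist of the first $t_k$ steps of $r_{k-1}$ followed by this run.

**Passing to the limit.** Suppose the construction never stops. The times $t_k$ are nondecreasing, and at most $2t+1$ holes are opened by time $t$, so $t_k\to\infty$. The runs $r_k$ therefore converge to an infinite run $r$ without ticks. By minimality of the $t_k$, it opens only holes among the $h_k$, so it is a run of $K[P]\mid T$. This settles the case $\kappa=\mathrm{int}$.

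**Completeness of the limit.** Let $\kappa=\mathrm{cau}$. Let $y$ be an idle agent of $r$, and choose $k$ such that $y$ is created before time $t_k$. We claim that $y$ is idle in $r_l$ for all $l\geq k$.

Suppose instead that $y$ moves in $r_l$. Let $H$ be the finite set of holes opened in $r_l$ no later than this move. For $n>l$, the agent $y$ does not descend from $h_n$, because it is created earlier. No agent whose move opens a hole descends from $h_n$ either, because holes are not nested. By Corollary 4.8, passing from $r_{n-1}$ to $r_n$ preserves the moves of all these agents and their strict order.

So for every $n\geq l$, the agent $y$ moves in $r_n$, and each hole outside $H$ is opened strictly after that move, if at all. Choose $n>l$ with $h_n\notin H$. Then $y$ moves in $r_{n-1}$ before time $t_n$, and hence moves in $r$. This contradiction proves the claim.

Any one or two idle agents of $r$ are thus idle, with the same channels, in some $r_l$. Since $r_l$ is complete, they have no step. Hence $r$ is complete. ∎

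## 6. Conclusion and future work

The sheaf model is intensionally fully abstract for all causal poles. For interleaving and causal must testing, its quotient is an explicit ordered set of languages of scripts. This gives a semantics that is fully abstract for arbitrary contexts, and whose definable elements we have characterised.

Our results have three limitations. We describe the quotient only for these two poles, and not, for instance, for strongly fair testing. We do not treat weak fairness, where a delay can interrupt a continuously available offer. Finally, as in [6], both tests and defining processes are infinite terms. Scripts refer only to registers and offers, so it would be natural to try to derive them from an arbitrary playground in the sense of [10].

## Appendix A. Proof of Lemma 2.3

A closed-world trace $u$ is a string diagram glued from $\tau$, $\nu$, tick, fork and communication actions. A *state* over $u$ is an element of the right Kan extension of $B$ at $u$. States are preordered by restriction along prefix inclusions, and a state is successful if its trace contains a tick [6, §6.4].

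We use three facts from [6, §7.1].

- A state is determined by the nodes it assigns to the final agents. This is injectivity of the map called $\psi$ there.
- Over a single action, every choice of children occurs.
- The extensions of a state along a trace $v$ are the states over $v$ of the residual system.

These facts extend to arbitrary sets, because a state involves only finitely many nodes and so lies in a finitary sub-behaviour.

By induction on $u$, a state is therefore a labelling of the agents of $u$ by nodes of $B$. Initial agents are labelled by roots, and an agent arising from $y$ through a basic action $b$ is labelled by a $b$-child of the label of $y$.

Decomposing $u$ into actions turns such a labelling into a finite run of some $S\in\mathrm{Init}(B)$, and all finite runs arise in this way. By our naming convention, the set of steps of this run depends only on the labelled diagram. Conversely, the labelled diagram is determined up to isomorphism by this set, since it is glued from these steps along their agents and channels.

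Suppose the steps of a finite run $r$ all occur in a finite run $r'$. Then $r'$ can be reordered to begin with $r$, because a step is enabled whenever its agents are present and no agent is consumed twice. So the preorder of states is equivalent to the disjoint union, over $S\in\mathrm{Init}(B)$, of the sets of steps of finite runs of $S$, ordered by inclusion.

In the union of an ideal, each agent is consumed at most once and has at most two successors. This union is therefore countable. So the ideal has a cofinal chain, and its union is the set of steps of a run. Conversely, every run determines an ideal.

If some step consumes only idle agents of a run, it can be inserted into that run, so the ideal is not maximal. Conversely, suppose the ideal of $r$ is strictly contained in that of $r'$. Then the first step of $r'$ that is not in $r$ consumes only idle agents of $r$, so $r$ is not complete.

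Maximal ideals thus correspond to complete runs. Such an ideal contains a successful state exactly when the run contains a tick. ∎
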